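\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
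\newcommand{\bbk}{\Bbbk}
\newcommand{\esi}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\ee}{\mathbf e}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Centralisers in graded Lie algebras]
{Centralisers in periodically graded Lie algebras, eigenvalues of generic arcs, and a conjecture of Panyushev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\bigoplus_{j\in\BZ_m}\g_j$ be a periodically graded semisimple Lie algebra and $x\in\g_0$. The centraliser $G_0^x$ acts on $\g_1/[x,\g_1]$. For $x=0$ this is a $\theta$-representation of Vinberg, and for $m=1$ it is the coadjoint representation of $G^x$. We determine the rational invariants of all these representations up to an algebraic extension, in terms of the first Puiseux coefficients of the eigenvalues of a generic arc through $x$. It follows that the codimension of generic orbits does not exceed the number of eigenvalues, with argument in $(0,2\pi/m]$, of a certain element of the twisted Weyl group. In particular, it is at most $\rk\g$. For $m=2$, this proves a conjecture made by Panyushev in 2012. As an application, we show that, for any automorphism $\sigma$ of $\g$ and any $\lb\ne 0$, generic orbits of $G^\sigma$ in $\g/(\sigma-\lb)\g$ have codimension at most $\rk\g$. No classification is used in the proofs.
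\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $\g$ be a semisimple Lie algebra of rank $r$, with adjoint group $G$, and let $\g=\bigoplus_{j\in\BZ_m}\g_j$ be a grading, $m\ge 1$. For $x\in\g_0$, the connected centraliser $G_0^x$ acts on
\[
   V_x:=\g_1/[x,\g_1]\simeq(\g_{-1}^x)^* .
\]
This article is about the invariants of this action and the number
\[
   d(x):=\trdeg\bbk(V_x)^{G_0^x},
\]
which is the codimension of generic orbits. The group $G_0^x$ is usually non-reductive. Three special cases are classical.

{\bf --} \ If $x=0$, then $V_x=\g_1$ is a $\theta$-representation, and $d(0)$ is the dimension of a Cartan subspace, by Vinberg's theory \cite{vi76}. The case of a semisimple $x$ reduces to this one.

{\bf --} \ If we start with a $\BZ$-grading and take $m\gg0$, then $d(x)=0$. This follows from the theorem of Lusztig and Spaltenstein on induced classes \cite{LS}.

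{\bf --} \ If $m=1$, then $d(x)$ is the index of $\g^x$, and the equality $d(x)=r$ is Elashvili's conjecture, see \cite{p03}. It was proved by Yakimova for the classical algebras \cite{Ya} and by de Graaf, with a computer, for the exceptional ones \cite{dG}. Charbonnel and Moreau gave an argument that leaves only a few orbits to the computer \cite{CM}.

The case $m=2$ arose in Panyushev's study of the commuting varieties attached to two commuting involutions \cite{p13}. His equidimensionality theorem rests on the inequality
\begin{equation}\label{eq:ineq}
   \dim\g_1^x<\dim\g_0^x+r \qquad (0\ne x\in\g_0),
\end{equation}
whose proof in \cite[Theorem\,4.4]{p13} ends with a case-by-case verification. To explain \eqref{eq:ineq}, he conjectured that $d(e)\le r$ for every nilpotent $e\in\g_0$ \cite[Conjecture\,4.6]{p13}, and suggested a link with Elashvili's conjecture. The stabilisers of elements of $\g_1$, rather than $\g_0$, lead to a different problem, which is studied in \cite{PY06,GY}.

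We treat all $m$ and all $x$ at once. To state the results, consider the {\it generic arc}
\[
   \gamma=x+\esi\xi_1+\esi^2\xi_2+\dots+\esi^m\xi_m ,
\]
where $\xi_j$ is the generic point of $\g_j$, and put $\tau=\esi^m$. The element $\gamma$ is conjugate to a Puiseux series $t=\sum_{a\ge0}t_a\tau^a$ with coefficients in a Cartan subalgebra $\te$. The $t_a$'s are algebraic functions of $\xi_1,\dots,\xi_m$. The monodromy of $t$ around $\tau=0$ is an element $w$ of the coset of the Weyl group determined by the grading. Let $N_w(c)$ be the number of eigenvalues of $w$ on $\te$ with argument in $(0,2\pi c]$. We prove the following.

(1) \ An algebraic function on $\g_1$ is algebraic over $\bbk(V_x)^{G_0^x}$ if and only if it is algebraic over the coefficients $t_a$ with $0<a\le 1/m$. Consequently,
\[
    d(x)\le N_w(1/m)\le r .
\]
This is the case $n=1$ of Theorem~\ref{thm:main}, which describes the invariants of the $n$-jets of arcs through $G_0{\cdot}x$ for all $n\le m$.

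(2) \ The role of a Cartan subspace is taken over by a graded component of an $r$-dimensional commutative subalgebra of $\g^x$, which is a limit of Cartan subalgebras (Proposition~\ref{prop:limit}).

(3) \ Panyushev's conjecture is true. Moreover, for $m=2$ we obtain two-sided bounds on $d(x)$, which refine \eqref{eq:ineq} (Theorem~\ref{thm:inv}).

(4) \ If $m\ge3$, then $d(x)\le r/2$. If $m$ exceeds the orders of all eigenvalues occurring in the coset of the Weyl group, then $V_x$ has a dense orbit (Corollary~\ref{cor:higher}).

(5) \ For any $\sigma\in\Aut(\g)$, semisimple or not, and any $\lb\in\bbk^\times$, generic orbits of $G^\sigma$ in $\g/(\sigma-\lb)\g$ have codimension at most $r$ (Theorem~\ref{thm:aut}).

The bound in (1) is an equality for $x=0$, but not always (Example~\ref{ex:sl}). The tempting guess that $d(x)\le d(0)$ is false even for involutions (Example~\ref{ex:E6}). We do not obtain generators of the field of invariants, nor a closed formula for $d(x)$.

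The construction of $w$ from a generic lift of a nilpotent element is due to Kazhdan and Lusztig \cite[\S\,9]{KL}. For untwisted loop groups, such lifts have been studied by Yun \cite{Yun} and Chua \cite{Chua} by means of affine Springer fibres, see also \cite{BKV}. The independence of the $t_a$'s in Theorem~\ref{thm:main}(i) is a form of the property that Yun calls shallowness. Our key step, Proposition~\ref{prop:key}, is an infinitesimal analogue of the Lusztig--Spaltenstein theorem for twisted loop algebras. Its proof adapts the familiar argument, based on the Bruhat decomposition, that an adjoint orbit meets a Borel subalgebra in an isotropic subvariety \cite[\S\,3.3]{CG}. We carry it out with derivations of a field of Puiseux series, so that none of these results has to be assumed.

{\bf --} \ $\kappa$ is the Killing form, $\g_j^x=\g^x\cap\g_j$, and $G_0$, $G_0^x$ are the connected subgroups of $G$ with Lie algebras $\g_0$, $\g_0^x$. A dot denotes the adjoint action.

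{\bf --} \ For a $\bbk$-vector space $Y$ and a $\bbk$-algebra $C$, we write $Y(C)=Y\otimes_\bbk C$.

{\bf --} \ We fix an injective homomorphism $\ee:\BQ/\BZ\to\bbk^\times$. If $\bbk=\mathbb C$, one can take $\ee(a)=\exp(2\pi i a)$.

\section{Preliminaries on twisted loop algebras and derivations}
\label{sect1}

\noindent
Let $\theta$ be the automorphism of $\g$ acting on $\g_j$ as $\ee(j/m)$. We fix $x\in\g_0$ and a Borel subgroup $B=TU$ of $G$ such that
\[
    x\in\be=\te\oplus\ut .
\]
Neither $B$ nor $T$ is assumed to be $\theta$-stable. The elements of $G\theta\subset\Aut(\g)$ that normalise $\te$ induce on $\te$ a coset $W_\theta$ of the Weyl group. For $w\in W_\theta$, let $\te(w,a)\subset\te$ be the eigenspace of $w$ with eigenvalue $\ee(a)$, and set
\[
    N_w(c)=\sum_{0<a\le c}\dim\te(w,a), \qquad 0<c\le 1 .
\]
As $w$ has finite order, $N_w(1)=r$.

We use Rosenlicht's theorem in the following form: if an algebraic group $H$ acts on an irreducible variety $X$, then $\trdeg\bbk(X)^H$ equals the minimal codimension of an $H$-orbit.

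\subsection*{Fields}
Let $K$ be an algebraic closure of the field of rational functions on $\g=\g_1\oplus\dots\oplus\g_m$, where $\g_m=\g_0$. Let $\xi_1+\dots+\xi_m\in\g(K)$ be the generic point. Thus $\xi_j\in\g_j(K)$, and the coordinates of all the $\xi_j$'s form a transcendence basis of $K$ over $\bbk$. A symbol such as $\bbk(\xi_1,\dots,\xi_n)$ stands for the subfield of $K$ generated by the coordinates of the listed vectors. The algebraic closure of a subfield $E$ in $K$ is denoted by $\ov E$. Put
\[
   R=K[[\tau]],\qquad F=K((\tau)),\qquad \Omega=\bigcup_{N\ge1}K((\tau^{1/N})),\qquad \esi=\tau^{1/m}.
\]
The field $\Omega$ is algebraically closed. Let $\co$ be its valuation ring and $\m\subset\co$ the maximal ideal. Then $\co/\m=K$ and
\begin{equation}\label{eq:gap}
    \m\cap F=\tau R .
\end{equation}
The automorphism $\rho:\sum c_a\tau^a\mapsto\sum \ee(a)c_a\tau^a$ of $\Omega$ has the fixed field $F$.

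\subsection*{Lattices}
Let $\theta$ act on $\g(\Omega)=\g\otimes\Omega$ through the first factor, and $\rho$ through the second. The {\it twisted loop algebra\/} is
\[
   L=\{y\in\g(\Omega)\mid \rho(y)=\theta(y)\}
    =\Bigl\{\sum_{j\gg-\infty}\esi^jy_j \ \Big|\ y_j\in\g_j(K)\Bigr\}.
\]
It is an $F$-form of $\g(\Omega)$, and $\kappa(L,L)\subset F$. By a {\it lattice\/} in a finite-dimensional $F$-space we mean a finitely generated $R$-submodule that spans it. The subspaces $L_j=L\cap\esi^j\g(\co)$ are lattices in $L$, and $\tau L_j=L_{j+m}$.

Given a non-degenerate symmetric or alternating form $\beta$ on an $F$-space, the {\it dual\/} of a lattice $M$ is $M^\vee=\{y\mid\beta(y,M)\subset\tau R\}$. One has $M^{\vee\vee}=M$, and $\dim_K M'/M=\dim_K M^\vee/(M')^\vee$ whenever $M\subset M'$. In $L$, duals are taken with respect to $\kappa$. Since $\kappa$ pairs $\g_j$ with $\g_{-j}$, it follows from \eqref{eq:gap} that
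\begin{equation}\label{eq:dual}
    L_j^\vee=L_{1-j}.
\end{equation}

\subsection*{Derivations}
The partial derivatives with respect to the coordinates of the $\xi_j$'s form a $K$-basis of $\Der_\bbk K$. For a field $E$ with $\bbk\subset E\subset K$, let $E^\perp\subset\Der_\bbk K$ be the subspace of derivations vanishing on $E$. As the characteristic is zero,
\begin{equation}\label{eq:galois}
   \operatorname{codim}E^\perp=\trdeg E \quad\text{and}\quad
   \ov E=\{f\in K\mid Df=0 \text{ for all } D\in E^\perp\}.
\end{equation}
A derivation of $K$ acts on $\Omega$ coefficientwise. In this way, $\cD=R\otimes_K\Der_\bbk K$ becomes an $R$-module of $\bbk$-derivations of $\Omega$. Each $D\in\cD$ preserves $\co$ and $\m$, hence induces a derivation $D_0$ of $K$.

For $g\in G(\Omega)\subset GL(\g(\Omega))$, the logarithmic derivative $\ell_D(g)\in\g(\Omega)$ is defined by $\ad\ell_D(g)=D(g)g^{-1}$. We need its standard properties:
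\begin{itemize}
\item[\sf --] $D(g{\cdot}y)=[\ell_D(g),g{\cdot}y]+g{\cdot}Dy$ for $y\in\g(\Omega)$;
\item[\sf --] $\ell_D(gg')=\ell_D(g)+g{\cdot}\ell_D(g')$, and $\ell_D$ vanishes on $G(\bbk)$;
\item[\sf --] if $H\subset G$ is a closed subgroup and $g\in H(\Omega)$, then $\ell_D(g)\in\h(\Omega)$;
\item[\sf --] if $g\in G(\co)$ has reduction $g_0\in G(K)$, then $\ell_D(g)\in\g(\co)$ has reduction $\ell_{D_0}(g_0)$.
\end{itemize}

\section{The generic arc and its centraliser}
\label{sect2}

\begin{df}
The {\it generic arc\/} through $x$ is $\gamma=x+\esi\xi_1+\dots+\esi^m\xi_m\in L_0$.
\end{df}

Since $L_1=\bigoplus_{j=1}^mR\,\esi^j\g_j(K)$, the genericity of $\gamma$ can be expressed as follows:
\begin{equation}\label{eq:generic}
   \text{\it the map $D\mapsto D\gamma$ is a bijection from $\cD$ onto $L_1$.}
\end{equation}
It takes $\Der_\bbk K$ onto $\bigoplus_{j=1}^m\esi^j\g_j(K)$, which is a complement to $L_{m+1}$ in $L_1$.

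The discriminant of $\gamma$ is a polynomial in $\esi$. It does not vanish at $\esi=1$, because $x+\xi_1+\dots+\xi_m$ is a generic point of $\g$. Hence $\gamma$ is regular semisimple, and its centraliser
\[
    \z=\{z\in L\mid [z,\gamma]=0\}
\]
is commutative and of dimension $r$ over $F$. Set $\z_j=\z\cap L_j$. We fix a presentation
\[
    \gamma=g{\cdot}t,\qquad g\in G(\Omega),\quad t=\sum_{a\in\BQ}t_a\tau^a\in\te(\Omega).
\]
Then $\z\subset g{\cdot}\te(\Omega)$, and for every $D\in\cD$ we have
\begin{equation}\label{eq:Dgamma}
    D\gamma=[\ell_D(g),\gamma]+g{\cdot}Dt .
\end{equation}

\begin{lm}\label{lm:eigen}
\leavevmode\par
\begin{itemize}
\item[\sf (i)] If $g{\cdot}s\in\z_j$, then $s\in\esi^j\te(\co)$.
\item[\sf (ii)] We have $t_a=0$ for $a<0$, and $t_0\in\te$ is constant.
\item[\sf (iii)] There is a unique $w\in W_\theta$ such that $\rho(t)=w(t)$. For all $a$, one has $t_a\in\te(w,a)(K)$.
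\end{itemize}
\end{lm}
\begin{proof}
(i) The values of the roots on $\esi^{-j}s$ are eigenvalues of $\ad(\esi^{-j}g{\cdot}s)$. This operator preserves $\g(\co)$, so these values lie in $\co$. It remains to note that the roots span $\te^*$.

(ii) By (i), $t\in\te(\co)$. The values of the roots on $t_0$ are eigenvalues of $\ad x$, hence belong to $\bbk$.

(iii) The equality $\rho(\gamma)=\theta(\gamma)$ means that $\rho(g)^{-1}\theta g$ takes $t$ to $\rho(t)$. Both are regular elements of $\te(\Omega)$. Therefore, $\rho(g)^{-1}\theta g$ normalises $\te(\Omega)$ and acts there as some $w\in W_\theta$. Uniqueness follows from the regularity of $t$. Comparing coefficients yields $w(t_a)=\ee(a)t_a$.
\end{proof}

Another choice of $(g,t)$ replaces $w$ with a conjugate under the Weyl group. We call $w$ the {\it monodromy\/} of $x$. Now consider the alternating form and the $R$-module
\[
   \omega(y,y')=\kappa(\gamma,[y,y'])=\kappa([\gamma,y],y'),\qquad
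   A=\{y\in L\mid [y,\gamma]\in L_1\}.
\]
The form $\omega$ is defined on $\g(\Omega)$ and is $F$-valued on $L$. Note that no bound on the order of the pole is imposed on the elements of $A$.

\begin{lm}\label{lm:isotropy}
We have $\omega(A,A)\subset\tau R$.
\end{lm}
\begin{proof}
1$^o$. By the Iwasawa decomposition, $g=hb$ with $h\in G(\co)$ and $b\in B(\Omega)$. By the Bruhat decomposition, the reduction of $h$ has the form $h_0=u\nu b_0$, where $u\in U(K)$, $\nu\in G(\bbk)$ and $b_0\in B(K)$. Replacing $(h,b)$ with $(hb_0^{-1},b_0b)$, we may assume that $h_0=u\nu$. Then, for any $D\in\cD$, the element $\ell_D(h)\in\g(\co)$ has reduction $\ell_{D_0}(u)\in\ut(K)$. Put
\[
    \be'=g{\cdot}\be(\Omega)=h{\cdot}\be(\Omega).
\]
This is a Borel subalgebra of $\g(\Omega)$ containing $g{\cdot}\te(\Omega)$, and in particular $\gamma$.

2$^o$. Let $y\in A$. By \eqref{eq:generic}, there is $D\in\cD$ such that $D\gamma=[y,\gamma]$. Then \eqref{eq:Dgamma} gives
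\[
    [y-\ell_D(g),\gamma]=g{\cdot}Dt .
\]
The left-hand side lies in the image of the semisimple operator $\ad\gamma$, and the right-hand side lies in its kernel. Hence both vanish, and $y-\ell_D(g)\in g{\cdot}\te(\Omega)\subset\be'$. Furthermore, $\ell_D(g)-\ell_D(h)=h{\cdot}\ell_D(b)\in\be'$. Taking $p=\ell_D(h)$, we obtain a decomposition
\begin{equation}\label{eq:p+q}
    y=p+q,\qquad p\in\ut(K)+\m\,\g(\co),\quad q\in\be' .
\end{equation}

3$^o$. Let $y=p+q$ and $y'=p'+q'$ be two elements of $A$, decomposed as in \eqref{eq:p+q}. Then
\[
   \omega(y,y')=\omega(y,p')+\omega(p,y')-\omega(p,p')+\omega(q,q').
\]
The first two terms lie in $\m$, since $[\gamma,y],[\gamma,y']\in L_1$ and $p,p'\in\g(\co)$. The reduction of the third term belongs to $\kappa(x,[\ut(K),\ut(K)])$, which is zero because $x\in\be$. The last term vanishes, because $\gamma,q,q'\in\be'$ and $\kappa(\be',[\be',\be'])=0$. Thus $\omega(y,y')\in\m\cap F=\tau R$.
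\end{proof}

\begin{prop}\label{prop:key}
We have $A\subset L_0+\z$. Consequently, $A\cap L_{-n}=(A\cap L_0)+\z_{-n}$ for all $n\ge0$.
\end{prop}
\begin{proof}
The kernel of $\omega$ on $L$ is $\z$, so $\omega$ is a non-degenerate form on $L/\z$. Let $P$ be the image of $L_0$ in $L/\z$; it is a lattice. By \eqref{eq:dual}, the condition $[y,\gamma]\in L_1$ is equivalent to $\omega(y,L_0)\subset\tau R$. Hence $A/\z$ is the dual lattice $P^\vee$ with respect to $\omega$. Lemma~\ref{lm:isotropy} now says that $P^\vee\subset P^{\vee\vee}=P$, which is the first assertion.

If $y\in A\cap L_{-n}$ and $y=y_0+z$ with $y_0\in L_0$ and $z\in\z$, then $y_0\in A$ and $z\in L_{-n}$. This proves one inclusion in the second assertion, and the other is obvious.
\end{proof}

\section{Invariants and eigenvalues}
\label{sect3}

\noindent
For $1\le n\le m$, consider the finite-dimensional Lie algebra $\q_n=\bigoplus_{j=0}^n\esi^j\g_j$, where the bracket is taken modulo $\esi^{n+1}$. It is the Lie algebra of $Q_n=G_0\ltimes\exp\bigl(\bigoplus_{j=1}^n\esi^j\g_j\bigr)$. The smooth irreducible variety
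\[
    X_n=G_0{\cdot}x+\esi\g_1+\dots+\esi^n\g_n\subset\q_n
\]
is stable under the adjoint action of $Q_n$. Set
\[
    d_n(x)=\trdeg\bbk(X_n)^{Q_n}.
\]
The variety $X_n$ is a $Q_n$-homogeneous bundle over $G_0{\cdot}x$, with fibre $S_n=x+\esi\g_1+\dots+\esi^n\g_n$. Hence the restriction to $S_n$ identifies $\bbk(X_n)^{Q_n}$ with a subfield
\[
    I_n\subset\bbk(S_n)=\bbk(\xi_1,\dots,\xi_n)\subset K,
\]
namely, with the field of invariants of the stabiliser of $S_n$.

If $n=1$, then $\exp(\esi u)$ takes $x+\esi v$ to $x+\esi(v+[u,x])$. Therefore, $I_1$ is the field of invariants, on $V_x$, of the full stabiliser of $x$ in $G_0$. Thus $\bbk(V_x)^{G_0^x}$ is a finite extension of $I_1$, and $d_1(x)=d(x)$.

On the other hand, the eigenvalues of $\gamma$ provide the subfields
\[
    E_n=\bbk(t_a\mid 0<a\le n/m)\subset K .
\]
By Lemma~\ref{lm:eigen}(iii), $E_n$ is generated by $N_w(n/m)$ elements, the coordinates of the $t_a$'s in bases of the eigenspaces $\te(w,a)$. Our main result compares $I_n$ and $E_n$.

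\begin{thm}\label{thm:main}
Let $x\in\g_0$ be arbitrary, with monodromy $w$, and let $1\le n\le m$. Then
\begin{itemize}
\item[\sf (i)] the $r$ coordinates of the vectors $t_a$, $0<a\le1$, are algebraically independent over $\bbk$, and $\ov{I_m}=\ov{E_m}$;
\item[\sf (ii)] $\ov{I_n}=\ov{E_n}\cap\ov{\bbk(\xi_1,\dots,\xi_n)}$;
\item[\sf (iii)] $d_n(x)=\dim_K\z_{-n}/\z_0\le N_w(n/m)$, and $d_m(x)=r$.
\end{itemize}
In particular, $\trdeg\bbk(\g_1/[x,\g_1])^{G_0^x}\le N_w(1/m)\le\rk\g$.
\end{thm}
\begin{proof}
For $0\le n\le m$, consider the lattice $M_n=[L_0,\gamma]+L_{n+1}$.

1$^o$. {\it The formula for $d_n(x)$.} \
The truncation $\gamma_n=x+\esi\xi_1+\dots+\esi^n\xi_n$ is the generic point of $S_n$. As every $Q_n$-orbit in $X_n$ meets $S_n$, the orbit of $\gamma_n$ has maximal dimension. The tangent space of this orbit at $\gamma_n$ is $M_n/L_{n+1}$. Since $M_0=[\g_0(K),x]+L_1$, the tangent space of $X_n$ at $\gamma_n$ is $M_0/L_{n+1}$. By Rosenlicht's theorem,
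\begin{equation}\label{eq:dn}
     d_n(x)=\dim_KM_0/M_n .
\end{equation}
By \eqref{eq:dual}, the invariance of $\kappa$, and Proposition~\ref{prop:key},
\begin{equation}\label{eq:Mdual}
     M_n^\vee=A\cap L_{-n}=(A\cap L_0)+\z_{-n}.
\end{equation}
Hence $d_n(x)=\dim_KM_n^\vee/M_0^\vee=\dim_K\z_{-n}/\z_0$. Since $\z_0$ is a free $R$-module of rank $r$ and $\z_{-m}=\tau^{-1}\z_0$, we obtain $d_m(x)=r$.

2$^o$. {\it The derivations vanishing on $I_n$.} \ We claim that
\begin{equation}\label{eq:Iperp}
     I_n^\perp=\{D\in\Der_\bbk K\mid D\gamma\in M_n\}.
\end{equation}
If $D\gamma\in M_n$, then $D\gamma_n$ is tangent to the orbit of $\gamma_n$. Hence $D(f(\gamma_n))=\mathrm{d}f_{\gamma_n}(D\gamma_n)=0$ for any $f\in\bbk(X_n)^{Q_n}$. This gives the inclusion ``$\supset$''. Next, $M_0=M_n+L_1$ and $L_{m+1}\subset M_n$, so the map $D\mapsto D\gamma$ takes $\Der_\bbk K$ onto $M_0/M_n$. By \eqref{eq:dn} and \eqref{eq:galois}, both sides of \eqref{eq:Iperp} have codimension $d_n(x)$, and the claim follows.

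3$^o$. {\it The inclusion $I_n\subset\ov{E_n}$.} \
Let $D\in E_n^\perp$. In view of Lemma~\ref{lm:eigen}(ii), $Dt_a=0$ for all $a\le n/m$; that is, $Dt\in\esi^n\m\,\te(\co)$. Take any $z=g{\cdot}s\in\z_{-n}$. By Lemma~\ref{lm:eigen}(i), $s\in\esi^{-n}\te(\co)$. Since $z$ commutes with $\gamma$, formula \eqref{eq:Dgamma} yields
\[
    \kappa(z,D\gamma)=\kappa(s,Dt)\in\m\cap F=\tau R .
\]
We also have $\kappa(L_0,D\gamma)\subset\tau R$, because $D\gamma\in L_1$. By \eqref{eq:Mdual}, these two facts mean that $D\gamma\in M_n^{\vee\vee}=M_n$. Thus $E_n^\perp\subset I_n^\perp$, and $I_n\subset\ov{E_n}$ by \eqref{eq:galois}. In particular,
\[
     d_n(x)\le\trdeg E_n\le N_w(n/m),
\]
which completes the proof of (iii). For $n=m$, both ends of this chain are equal to $r$. This proves (i).

4$^o$. {\it Proof of\/} (ii). \ The inclusion ``$\subset$'' follows from 3$^o$. Conversely, suppose that $f$ is algebraic over both $E_n$ and $\bbk(\xi_1,\dots,\xi_n)$. By (i), $f\in\ov{I_m}$. Let $D\in I_n^\perp$. By \eqref{eq:Iperp}, $D\gamma=[y,\gamma]+v$ with $y\in L_0$ and $v\in L_{n+1}$. Choose $D'\in\Der_\bbk K$ such that $D'\gamma\equiv v \pmod{L_{m+1}}$. Then $D'$ kills $\xi_1,\dots,\xi_n$, so $D'f=0$. Moreover, $(D-D')\gamma\in M_m$, so $D-D'\in I_m^\perp$ and $(D-D')f=0$. Hence $Df=0$ for all $D\in I_n^\perp$, i.e., $f\in\ov{I_n}$.
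\end{proof}

\begin{rmk}
1) For $x=0$, the bound on $d(x)$ is attained. Indeed, here $\gamma=\esi(\xi_1+\esi\xi_2+\cdots)$. Hence $t_a=0$ for $a<1/m$, and the values of the roots on $t_{1/m}$ are eigenvalues of $\ad\xi_1$. Thus $E_1\subset\ov{\bbk(\xi_1)}$, and parts (i) and (ii) show that $d(0)=N_w(1/m)=\dim\te(w,1/m)$. This agrees with the known description of Cartan subspaces as eigenspaces of elements of $W_\theta$ \cite{vi76,RLYG}.

2) The equality $d_m(x)=r$ has two boundary cases that have been considered before. For $m=1$, it is Elashvili's conjecture. For $x=0$, it is the assertion on the index of periodic contractions stated in \cite[Conjecture\,3.1]{PY22}. The contribution claimed here concerns the remaining cases, where $m\ge2$ and $x\ne0$.
\end{rmk}

The proof also provides a substitute for a Cartan subspace. Let $\ah_j\subset\g_j(K)$ be the space of coefficients of $\esi^j$ in the elements of $\z_j$. Then $\ah_j\simeq\z_j/\z_{j+1}$, and $\ah_j$ depends only on $j$ modulo $m$. Put $\ah=\bigoplus_{j\in\BZ_m}\ah_j$. Write $[\xi_1]$ for the image of $\xi_1$ in $V_x(K)$; it is the generic point of $V_x$.

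\begin{prop}\label{prop:limit}
\leavevmode\par
\begin{itemize}
\item[\sf (i)] $\ah$ is an $r$-dimensional commutative subalgebra of $\g(K)$ containing $x$. It is a limit of Cartan subalgebras.
\item[\sf (ii)] $\ah_{-1}\subset\g_{-1}^x(K)=V_x(K)^*$ is the conormal space to the $G_0^x$-orbit at $[\xi_1]$. In particular, $\dim\ah_{-1}=d(x)$.
\item[\sf (iii)] $\ah_0$ lies in the stabiliser of $[\xi_1]$ in $\g_0^x(K)$.
\item[\sf (iv)] If $m\ge2$ and $x\ne0$, then $d(x)\le r-1$.
\end{itemize}
\end{prop}
\begin{proof}
(i) We have $\dim\ah=\dim\z_0/\tau\z_0=r$. The leading coefficients of commuting series commute, and $x$ is the constant term of $\gamma\in\z_0$. Choose a basis of $\ah$ consisting of homogeneous vectors, and lift each basis vector of $\ah_j$, $0\le j<m$, to an element of $\esi^{-j}\z_j\subset\g(K[[\esi]])$. These $r$ lifts span the Cartan subalgebra $g{\cdot}\te(\Omega)$ over $\Omega$, while their values at $\esi=0$ span $\ah$.

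(ii), (iii) If $\esi^jy+\esi^{j+1}y'+\cdots$ commutes with $\gamma$, then
\[
     [y,x]=0 \quad\text{and}\quad [y,\xi_1]=[x,y'] .
\]
For $j=0$, this is (iii). For $j=-1$, it shows that $[y,\xi_1]$ is orthogonal to $\g_0^x(K)$, i.e., $y$ is orthogonal to $[\g_0^x(K),\xi_1]$. Hence $\ah_{-1}$ is contained in the conormal space. Both have dimension $d(x)$, by Theorem~\ref{thm:main}(iii) and Rosenlicht's theorem.

(iv) Here $\ah_{-1}$ and $\ah_0$ are different summands of $\ah$, and $0\ne x\in\ah_0$.
\end{proof}

\section{Involutions and Panyushev's conjecture}
\label{sect4}

\noindent
In this section $m=2$, so that $\g=\g_0\oplus\g_1$ and $V_x=(\g_1^x)^*$. Let $\mu_+$ and $\mu_-$ be the multiplicities of the eigenvalues $1$ and $-1$ of the monodromy of $x$.

\begin{thm}\label{thm:inv}
For any involution of $\g$ and any $x\in\g_0$, we have
\[
   \frac{r+\dim\g_1^x-\dim\g_0^x}{2}\ \le\ \trdeg\bbk\bigl((\g_1^x)^*\bigr)^{G_0^x}\ \le\ \frac{r+\mu_--\mu_+}{2}\ \le\ r .
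\]
The transcendence degree is equal to $r$ if and only if $x=0$ and $\g_1$ contains a Cartan subalgebra of $\g$.
\end{thm}
\begin{proof}
The monodromy $w$ preserves the Killing form on $\te$. Hence its eigenvalues other than $\pm1$ come in pairs $\ee(a),\ee(-a)$, and
\[
    N_w(1/2)=\mu_-+(r-\mu_+-\mu_-)/2 .
\]
The upper bound now follows from Theorem~\ref{thm:main}.

Let $\es$ be the stabiliser of $[\xi_1]$ in $\g_0^x(K)$. By Proposition~\ref{prop:limit}, $\dim\es\ge\dim\ah_0=r-d(x)$. Therefore,
\[
    d(x)=\dim\g_1^x-\dim\g_0^x+\dim\es\ \ge\ \dim\g_1^x-\dim\g_0^x+r-d(x),
\]
which is the lower bound.

If $d(x)=r$, then $x=0$ by Proposition~\ref{prop:limit}(iv). Finally, $d(0)$ is the dimension of a Cartan subspace of $\g_1$ \cite{vi76}.
\end{proof}

\begin{rmk}
1) Conjecture~4.6 in \cite{p13} is stated for a reductive Lie algebra and a nilpotent element $e$. Such an $e$ lies in the derived algebra. The centre adds at most its dimension to the transcendence degree, and exactly its dimension to the rank. Thus Theorem~\ref{thm:inv} proves the conjecture in full.

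2) The two bounds give $\dim\g_1^x-\dim\g_0^x\le 2d(x)-r\le\mu_--\mu_+$. If $x\ne0$, then the middle term is at most $r-2$, and we recover \eqref{eq:ineq}.
\end{rmk}

\begin{ex}\label{ex:sl}
Let $(\g,\g_0)=(\mathfrak{sl}_{l+1},\mathfrak{gl}_l)$, and let $x=e$ be a regular nilpotent element of $\mathfrak{gl}_l$. The elements of $\g_1$ are pairs $(v,v^*)$ consisting of a column and a row, and
\[
   \gamma=\begin{pmatrix} e+\tau C & \esi v\\ \esi v^* & -\tau\tr C\end{pmatrix}.
\]
The characteristic polynomial of $\gamma$ has coefficients in $R$ and reduces to $\lb^{l+1}$ modulo $\tau$. Its constant term is $-\tau f$ modulo $\tau^2$, where $f=v^*e^{l-1}v$. Hence it is an Eisenstein polynomial, $w$ is an $(l+1)$-cycle, and the eigenvalues of $\gamma$ begin with $(f\tau)^{1/(l+1)}$.

The space $V_e$ is $2$-dimensional, and the centre of $G_0$ acts on it with two opposite nonzero weights. The field of invariants is $\bbk(f)$. Thus the basic invariant is read off from the first Puiseux coefficient. Here $d(e)=1$, whereas $N_w(1/2)=[(l+1)/2]$.
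\end{ex}

For a semisimple $x$, the number $d(x)$ is at most $d(0)$, the rank of the symmetric space $G/G_0$. The next example shows that one cannot replace $\rk\g$ with this rank in Panyushev's conjecture.

\begin{ex}\label{ex:E6}
Let $(\g,\g_0)=(\mathbf E_6,\mathbf F_4)$. Here $\dim\g_1=26$ and $d(0)=2$. Let $e\in\g_0$ be a nilpotent element of type $\mathbf F_4(a_3)$, and let $\{e,h,f\}\subset\g_0$ be an $\mathfrak{sl}_2$-triple. The weighted Dynkin diagram of $e$ has the label $2$ at the long simple root adjacent to a short one, and zeros elsewhere. The nonzero weights of $\g_1$ are the short roots of $\mathbf F_4$. It follows that the eigenvalues of $h$ on $\g_1$ are $\pm4$, $\pm2$ and $0$, with multiplicities $3$, $6$ and $8$, respectively.

Since $e$ is distinguished in $\g_0$, all eigenvalues of $h$ on $\g_0^e$ are positive. Hence $\g_0^e$ kills the $3$-dimensional eigenspace in $\g_1$ with eigenvalue $4$. This eigenspace lies in $\g_1^e$ and provides three independent invariant linear functions on $(\g_1^e)^*$. Therefore, $d(e)\ge3>d(0)$.
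\end{ex}

\section{Gradings of higher order and arbitrary automorphisms}
\label{sect5}

\noindent
As $m$ grows, Theorem~\ref{thm:main} gives stronger bounds, even if the monodromy of $x$ is not known.

\begin{cor}\label{cor:higher}
Let $x\in\g_0$ be arbitrary.
\begin{itemize}
\item[\sf (i)] If $m\ge3$, then $d(x)\le r/2$.
\item[\sf (ii)] If every eigenvalue of every element of\/ $W_\theta$ has order less than $m$, then $G_0^x$ has a dense orbit in $\g_1/[x,\g_1]$.
\end{itemize}
\end{cor}
\begin{proof}
(i) If $0<a\le1/m<1/2$, then $\ee(-a)$ has the same multiplicity as $\ee(a)$, and it is not counted in $N_w(1/m)$. Hence $2N_w(1/m)\le r$.

(ii) If $0<a\le1/m$, then the order of $\ee(a)$ is at least $m$. Hence $N_w(1/m)=0$.
\end{proof}

\begin{ex}
The order of an eigenvalue of an element of the Weyl group divides the degree of a basic invariant \cite[Theorem\,3.4]{Sp}. Hence (ii) applies if $\g$ is simple, $\theta$ is inner, and $m$ exceeds the Coxeter number.

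For $\g=\mathbf E_8$, the possible orders that are at least $7$ are $7,8,9,10,12,14,15,18,20,24,30$. The characteristic polynomial of $w$ is a product of cyclotomic polynomials, of total degree $8$. Counting their roots gives the following bounds, valid for all $\BZ_m$-gradings and all $x\in\g_0$:
\begin{center}
\begin{tabular}{c|ccccc}
$m$ & $1,2$ & $3,\dots,6$ & $7,\dots,12$ & $13,\dots,30$ & $>30$\\ \hline
$d(x)\le$ & $8$ & $4$ & $2$ & $1$ & $0$
\end{tabular}
\end{center}
\end{ex}

Vinberg's theory deals with the eigenspaces of semisimple automorphisms. Our last result extends his bound on the number of invariants to all automorphisms, with the eigenspace replaced by the cokernel.

\begin{thm}\label{thm:aut}
Let $\sigma$ be any automorphism of $\g$ and $\lb\in\bbk^\times$. Let $d$ be the codimension of generic $G^\sigma$-orbits in $\g/(\sigma-\lb)\g$. Then $d\le r$. If $\lb\ne\pm1$, then $d\le r/2$; and if $\lb$ is not a root of unity, then $d=0$.
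\end{thm}
\begin{proof}
Write the Jordan decomposition of $\sigma$ as $\sigma_s\exp(\ad e)$, and let $\g(\mu)$ be the eigenspace of $\sigma_s$ with eigenvalue $\mu$. Here $e\in\g(1)$ is nilpotent. The Lie algebra of $G^\sigma$ is $\g(1)^e$, and
\[
    \g/(\sigma-\lb)\g\simeq\g(\lb)/[e,\g(\lb)] .
\]
We may assume that $\g(\lb)\ne0$. Let $\g'$ be the sum of the eigenspaces $\g(\lb^j)$, $j\in\BZ$. The closure of the group generated by $\sigma_s$ is diagonalisable and acts on $\g(\lb)$ by a character. The fixed-point subalgebra of the kernel of this character is $\g'$. Hence $\g'=\ce\oplus\es$, where $\es$ is semisimple, the centre $\ce$ consists of semisimple elements of $\g$, and $\kappa$ is non-degenerate on $\ce$. Both summands are $\sigma_s$-stable, $e\in\es$, and $\dim\ce+\rk\es\le r$. Thus
\[
    d=\dim\ce(\lb)+d',
\]
where $d'$ is the codimension of generic orbits for the action of $\es(1)^e$ on $\es(\lb)/[e,\es(\lb)]$.

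Suppose that $\lb$ has finite order $m$. Then the spaces $\es(\lb^j)$ form a $\BZ_m$-grading of $\es$, and $d'\le\rk\es$ by Theorem~\ref{thm:main}. Hence $d\le r$. If $m\ge3$, then $d'\le\frac12\rk\es$ by Corollary~\ref{cor:higher}(i). In this case we also have $\dim\ce(\lb)=\dim\ce(\lb^{-1})\le\frac12\dim\ce$, so that $d\le r/2$.

Suppose that $\lb$ is not a root of unity. Then $\g(\lb)$ consists of nilpotent elements, so $\ce(\lb)=0$. The spaces $\es(\lb^j)$ form a $\BZ$-grading of $\es$. Reducing it modulo a sufficiently large $m$ does not change the components of degree $0$ and $1$. Hence $d'=0$ by Corollary~\ref{cor:higher}(ii).
\end{proof}

\end{document}
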